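\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\M}{\mathbb M}
\newcommand{\ve}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Riesz transforms]{A short proof of the boundedness of the Riesz transform for some subelliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a symmetric, locally subelliptic diffusion operator satisfying the generalized curvature-dimension inequality of Baudoin and Garofalo with $\rho_1\ge 0$. We give a short proof of their theorem that the Riesz transform of $L$ is bounded in $L^p$ for $1<p<\infty$. Curvature enters only through the reverse Poincar\'e inequality, and the main step is an integration by parts along the heat flow stopped at a variable time. No volume doubling, Poincar\'e inequality on balls, heat kernel bound or Calder\'on-Zygmund theory is used. The resulting constant does not depend on the dimension.
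\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In $\mathbb R^n$ the norms $\|\nabla f\|_p$ and $\|(-\Delta)^{1/2}f\|_p$ are comparable for $1<p<\infty$, because the Riesz transform $\nabla(-\Delta)^{-1/2}$ is bounded in $L^p$. Strichartz \cite{Str} raised the problem of finding the complete manifolds on which this remains true, and Bakry \cite{B} showed that nonnegative Ricci curvature is sufficient. In \cite{BG2} Baudoin and Garofalo obtained a sub-Riemannian version of Bakry's theorem. They consider a subelliptic diffusion operator $L$ on a manifold $\M$, with \emph{carr\'e du champ} $\Gamma$, and replace the Ricci bound by the inequality CD$(\rho_1,\rho_2,\kappa,d)$ of \cite{BG1}, with $\rho_1\ge0$. Their hypotheses (H.1)--(H.3) are recalled in Section \ref{S:background}.

The purpose of this note is to give a simpler proof of their result, which we state with a more precise constant.

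\begin{theorem}\label{T:main}
Assume \emph{(H.1)--(H.3)}, and let $1<p<\infty$. There is a constant $C_p$, depending only on $p$ and $\kappa/\rho_2$, such that
\begin{equation}\label{riesz}
\left\|\sqrt{\Gamma((-L)^{-1/2}f)}\right\|_p\le C_p\|f\|_p,\qquad f\in L^2(\M)\cap L^p(\M).
\end{equation}
Moreover, with $1/p+1/p'=1$,
\begin{equation}\label{equiv}
C_{p'}^{-1}\|(-L)^{1/2}f\|_p\le\|\sqrt{\Gamma(f)}\|_p\le C_p\|(-L)^{1/2}f\|_p,\qquad f\in C_0^\infty(\M).
\end{equation}
\end{theorem}

The proof in \cite{BG2} rests on the Li-Yau inequality and Gaussian upper bound of \cite{BG1}, and on the doubling property and Poincar\'e inequality of \cite{BBG}. To these it adds a gradient bound and three Gaffney estimates, and it then applies the singular integral theorems of \cite{CD} and \cite{ACDH}. Of all this we retain only the gradient bound for $P_t=e^{tL}$, which we prove again below. It is the \emph{reverse Poincar\'e inequality}
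\begin{equation}\label{RP}
\Gamma(P_tf)\le\frac{K}{2t}\left(P_t(f^2)-(P_tf)^2\right),\qquad f\in C_0^\infty(\M),\ t>0,
\end{equation}
with $K=1+2\kappa/\rho_2$. Our main observation is that nothing else is needed.

\begin{theorem}\label{T:RP}
Assume \emph{(H.1)}, and suppose that \eqref{RP} holds for some $K>0$. Then \eqref{riesz} and \eqref{equiv} hold for every $1<p<\infty$, with $C_p$ depending only on $p$ and $K$.
\end{theorem}

Apart from interpolation, the only harmonic analysis we quote is Stein's Littlewood-Paley theory, which is valid for every symmetric sub-Markovian semigroup.

The idea for $p>2$ is the following. Given $u$ and $\lambda>0$, we run the heat flow at each point $x$ up to a time $\tau(x)$ at which $|\nabla P_tu(x)|\le\sqrt2\lambda$. Inequality \eqref{RP} allows us to do this with $\sqrt\tau$ Lipschitz. One integration by parts then bounds the $L^2$ norm of $\nabla u-(\nabla P_tu)|_{t=\tau}$ by a square function of $(-L)^{1/2}u$, integrated over $\{\tau>0\}$ only. Integration in $\lambda$, together with a maximal estimate for $\nabla P_tu$, gives the result.

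\medskip

We now describe the closest earlier work. The range $1<p\le2$ is now known to require no curvature assumption. Ouyang, Spector and Stockdale \cite{OSS} discovered that an obstacle problem for $(-\Delta)^{1/2}$ yields the weak type $(1,1)$ estimate in $\mathbb R^n$. Their method was carried to stratified groups in \cite{MWZ}, and to complete manifolds and local Dirichlet spaces by Chen, Jiang, Li and Li \cite{CJLL}. Section \ref{SS:small} follows these works. Our only change is to obtain the decomposition from a single minimization, in the manner of partial balayage \cite{GS}, in place of the penalization and passage to the limit of \cite{CJLL}.

For $p>2$, Chen, Duong, Li and Yan \cite{CDLY} recently proved \eqref{riesz}, without doubling, on complete Riemannian manifolds satisfying $\Gamma(P_tf)\le C_0P_t\Gamma(f)$. We know of no direct way to derive that condition from (H.3). It implies \eqref{RP} with $K=C_0$, so Theorem \ref{T:RP} also gives their result. Our Lemma \ref{L:max} is akin to their maximal estimate for Poisson averages: both integrate by parts against the semigroup and use a gradient bound in the dual exponent. Their stopping argument is different from ours. Stopping on a Lipschitz graph is a classical device from good-$\lambda$ inequalities for harmonic functions \cite{BuG}, \cite{D}, and good-$\lambda$ inequalities were applied to Riesz transforms in \cite{ACDH}. In Carnot groups, Baudoin and Bonnefont \cite{BB} deduced \eqref{riesz} from \eqref{RP}, by way of doubling, the Poincar\'e inequality and \cite{ACDH}.

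Finally, by \cite[Theorem 1.7]{BG1}, a complete Sasakian manifold of dimension $2n+1$ with nonnegative horizontal Tanaka-Webster Ricci curvature satisfies (H.1)--(H.3) with $\rho_2=n/2$ and $\kappa=1$. Thus \eqref{RP} holds there with $K=5$, and we obtain the following.

\begin{corollary}
On such a manifold the Riesz transform of the sub-Laplacian is bounded in $L^p$, $1<p<\infty$, with a constant depending only on $p$.
\end{corollary}

\section{Background}\label{S:background}

\subsection{Assumptions}

Let $\M$ be a smooth connected manifold with a smooth measure $\mu$. Let $L$ be a smooth, locally subelliptic diffusion operator with $L1=0$, symmetric and nonpositive on $C_0^\infty(\M)$. All functions are real, integrals over $\M$ are taken with respect to $\mu$, and $(\cdot,\cdot)$ is the inner product of $L^2$. We put
\[
\Gamma(f,g)=\tfrac12\left(L(fg)-fLg-gLf\right),\qquad \Gamma(f)=\Gamma(f,f).
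\]
A second smooth, symmetric, first-order bilinear differential form $\Gamma^Z$ is given, with $\Gamma^Z(f)=\Gamma^Z(f,f)\ge0$. Set
\[
\Gamma_2(f)=\tfrac12L\Gamma(f)-\Gamma(f,Lf),\qquad \Gamma_2^Z(f)=\tfrac12L\Gamma^Z(f)-\Gamma^Z(f,Lf).
\]
The hypotheses of \cite{BG2} are these.
\begin{itemize}
\item[(H.1)] There are $h_k\in C_0^\infty(\M)$ with $h_k\nearrow1$ and $\|\Gamma(h_k)\|_\infty+\|\Gamma^Z(h_k)\|_\infty\to0$.
\item[(H.2)] $\Gamma(f,\Gamma^Z(f))=\Gamma^Z(f,\Gamma(f))$ for all $f\in C^\infty(\M)$.
\item[(H.3)] For some $\rho_1\ge0$, $\rho_2>0$, $\kappa\ge0$, $d\ge2$, and all $f\in C^\infty(\M)$, $\nu>0$,
\[
\Gamma_2(f)+\nu\Gamma_2^Z(f)\ge\frac1d(Lf)^2+\left(\rho_1-\frac\kappa\nu\right)\Gamma(f)+\rho_2\Gamma^Z(f).
\]
\end{itemize}
We may assume $0\le h_k\le1$. We shall use neither (H.2) nor the term $(Lf)^2/d$.

Let $\nabla f$ be the vector field $g\mapsto\Gamma(f,g)$. Vectors of the form $\nabla f(x)$ are called horizontal, and they carry the inner product $\langle\nabla f,\nabla g\rangle=\Gamma(f,g)$. Thus $|\nabla f|^2=\Gamma(f)$ and $L=\dv\nabla$, where the divergence is relative to $\mu$. If $\xi$ is a locally Lipschitz horizontal field, then $\int h_k\dv\xi=-\int\langle\nabla h_k,\xi\rangle$. Hence
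\begin{equation}\label{div}
\int\dv\xi=0\qquad\text{whenever } |\xi|,\ \dv\xi\in L^1.
\end{equation}

\subsection{Some known results}

The facts in this subsection do not involve curvature. The Friedrichs extension of $L$ generates a symmetric sub-Markovian semigroup $P_t$ with a smooth kernel. Let $A=(-L)^{1/2}$. By subordination $e^{-yA}$ is sub-Markovian, and hence so is $\ve(\ve+A)^{-1}$ for $\ve>0$. The gradient extends to $v\in\operatorname{Dom}(A)$, with $\|\nabla v\|_2=\|Av\|_2$, and $\nabla v=0$ a.e.\ on $\{v=0\}$; see \cite[Chapter I]{BH}.

The operators $\cR_\ve=\nabla(\ve+A)^{-1}$ are contractions in $L^2$. By the spectral theorem they converge strongly as $\ve\to0$. Their limit $\cR$ is the Riesz transform, and $\cR Av=\nabla v$ for $v\in\operatorname{Dom}(A)$. The function in \eqref{riesz} is by definition $|\cR f|$; this also covers the case $\mu(\M)<\infty$. By Fatou's lemma, any $L^p$ bound for $\cR_\ve$ that is uniform in $\ve$ passes to $\cR$.

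Let $\cD$ be the space of all $u\in\bigcap_m\operatorname{Dom}(L^m)$ such that $L^mu\in L^\infty$ for every $m\ge0$. It contains $C_0^\infty(\M)$ and is stable under $L$, $P_t$ and $(\ve+A)^{-1}$. For $u\in\cD$ we write $u_t=P_tu$. By subellipticity $u_t(x)$ is smooth on $\M\times[0,\infty)$. Differentiating $s\mapsto\int u_s^2\,P_{t-s}\varphi$, for $\varphi\in C_0^\infty(\M)$, gives the usual identity
\begin{equation}\label{var}
P_t(u^2)-u_t^2=2\int_0^tP_{t-s}\Gamma(u_s)\,ds.
\end{equation}

The next theorem is due to Stein \cite{S}. For the version which does not assume $P_t1=1$, see \cite{C} and \cite{Me}. We write $P^*f=\sup_{t>0}|P_tf|$.

\begin{theorem}\label{T:stein}
Let $P_t=e^{tL}$ be any symmetric sub-Markovian semigroup, let $1<p<\infty$, and let $\alpha\in\{1,2\}$. With $C$ depending only on $p$,
\[
\|P^*f\|_p+\sup_{t>0}\|(-tL)^\alpha P_tf\|_p+\left\|\left(\int_0^\infty|(-tL)^\alpha P_tf|^2\frac{dt}t\right)^{1/2}\right\|_p\le C\|f\|_p.
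\]
\end{theorem}

The same is true for $\alpha\in\{\frac12,\frac32\}$, by Minkowski's inequality and the formula $z^{k-1/2}e^{-z}=\pi^{-1/2}\int_0^\infty z^ke^{-(1+\sigma)z}\sigma^{-1/2}d\sigma$, $k=1,2$.

\section{Riesz transform}

In this section $C$ denotes a constant depending only on $p$ and $K$.

\subsection{The case $1<p\le2$}\label{SS:small}

\begin{lemma}\label{L:obstacle}
Let $f\in L^1\cap L^2$ and $\lambda,\ve>0$. Then $f=g+(\ve+A)v$, where $v\in\operatorname{Dom}(A)$ and
\[
\|g\|_2^2\le\lambda\|f\|_1,\qquad \lambda\,\mu(\{v\ne0\})\le\|f\|_1.
\]
\end{lemma}

\begin{proof}
The set $\cC=\{g:\ |g|\le\lambda,\ \|g\|_1\le\|f\|_1\}$ is convex and closed in $L^2$, and $\|g\|_2^2\le\lambda\|f\|_1$ on it. Therefore the continuous convex functional $g\mapsto((\ve+A)^{-1}(f-g),f-g)$ attains its minimum at some $g\in\cC$. With $v=(\ve+A)^{-1}(f-g)$, minimality gives
\begin{equation}\label{vi}
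(v,g'-g)\le0,\qquad g'\in\cC.
\end{equation}

Let $c>0$, $E=\{|v|>c\}$ and $w=\max(-c,\min(v,c))$. It suffices to show that $\lambda\mu(E)\le\|f\|_1$. If this fails, we can choose a function $m$ on $E$ with $|g|\le m\le\lambda$ and $\int_Em=\|f\|_1$. Then $g'=m\sgn(v)\mathbf 1_E$ lies in $\cC$, and $(v-w)(g'-g)\ge0$ pointwise. By \eqref{vi},
\[
(w,g)\ge(w,g')=c\|f\|_1\ge(w,f),\qquad\text{that is,}\qquad (w,(\ve+A)v)\le0.
\]
On the other hand, for $Q=e^{-yA}$ we have
\[
(w,v-Qv)=(w,w-Qw)+(w-Qw,v-w)\ge0,
\]
because $Q$ is a contraction in $L^2$, $|Qw|\le c$, and $w=c\sgn(v-w)$ wherever $v\neq w$. Dividing by $y$ and letting $y\to0$ gives $(w,Av)\ge0$. Since $\mu(E)>0$, also $(w,v)>0$. This is a contradiction.
\end{proof}

With this decomposition $\cR_\ve f=\cR_\ve g+\nabla v$, which equals $\cR_\ve g$ a.e.\ on $\{v=0\}$. Hence
\[
\mu(\{|\cR_\ve f|>\lambda\})\le\mu(\{v\ne0\})+\lambda^{-2}\|g\|_2^2\le2\lambda^{-1}\|f\|_1.
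\]
The Marcinkiewicz theorem now proves \eqref{riesz} for $1<p\le2$. Since $\nabla P_t=\cR AP_t$, Theorem \ref{T:stein} with $\alpha=\frac12$ also gives
\begin{equation}\label{Gp}
\|\nabla P_t\varphi\|_p\le Ct^{-1/2}\|\varphi\|_p,\qquad 1<p\le2,\quad\varphi\in C_0^\infty(\M).
\end{equation}

\subsection{The case $p>2$}

\subsubsection{The reverse Poincar\'e inequality}

The following proposition reduces Theorem \ref{T:main} to Theorem \ref{T:RP}. The computation is that of \cite{BG2}.

\begin{proposition}\label{P:RP}
Under \emph{(H.1)} and \emph{(H.3)}, inequality \eqref{RP} holds with $K=1+2\kappa/\rho_2$.
\end{proposition}

\begin{proof}
Let $u\in C_0^\infty(\M)$, $\gamma=\Gamma(u_t)$, $z=\Gamma^Z(u_t)$ and $\Box=\partial_t-L$. Since $\Box\gamma=-2\Gamma_2(u_t)$ and $\Box z=-2\Gamma_2^Z(u_t)$, hypothesis (H.3) gives
\begin{equation}\label{box}
\Box\gamma+\nu\,\Box z+2\rho_2z\le\frac{2\kappa}\nu\gamma,\qquad\nu>0.
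\end{equation}
The choice $\nu=\rho_2t$ shows that $W=t\gamma+\rho_2t^2z$ satisfies $\Box W\le K\gamma$. Also $\Box(u_t^2)=-2\gamma$. Thus
\[
w=W-\tfrac K2\left(P_t(u^2)-u_t^2\right)
\]
satisfies $\Box w\le0$ and $w|_{t=0}=0$. Integration by parts gives
\[
\frac d{dt}\int h_k^2w_+^2\le-2\int h_k^2|\nabla w_+|^2-4\int h_kw_+\langle\nabla h_k,\nabla w_+\rangle\le2\int|\nabla h_k|^2w_+^2.
\]
Now $w_+\le W$, and $W\in L^2(\M\times(0,T))$ for every $T$. This integrability is checked in Lemma \ref{L:L2}, directly from \eqref{box}. Integrating in $t$ and letting $k\to\infty$, we obtain $w\le0$.
\end{proof}

For the rest of this section we assume only (H.1) and \eqref{RP}. Both sides of \eqref{RP} are continuous from $L^2$ to $L^1$, so the inequality extends to $f\in L^2\cap L^\infty$. In particular, for such $f$,
\begin{equation}\label{grad}
|\nabla P_tf|^2\le\frac K{2t}P_t(f^2).
\end{equation}

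\subsubsection{Square function and maximal estimates}

Fix $p>4$ and $u\in\cD$ with $Au\in L^p$. We work with three quantities:
\begin{gather*}
G=\left(\int_0^\infty(Lu_t)^2dt\right)^{1/2}+\sup_{t>0}\sqrt t\,|Lu_t|+\sup_{t>0}t|\nabla Lu_t|,\\
N=\sup_{t\ge0}|\nabla u_t|,\qquad H_t=\frac K{2t}\left(P_t(u^2)-u_t^2\right).
\end{gather*}
By \eqref{RP} and \eqref{var},
\begin{equation}\label{H}
|\nabla u_t|^2\le H_t=\frac Kt\int_0^tP_{t-s}\Gamma(u_s)\,ds.
\end{equation}
Applying \eqref{grad} to $u$ for $t\ge1$, and writing $\nabla u_t=\nabla u_1-\int_t^1\nabla P_sLu\,ds$ for $t<1$, we find $N^2\le CP^*(u^2+(Lu)^2)$. Thus $N\in L^p\cap L^\infty$. The same argument applied to $Lu$ shows that $|\nabla Lu_t|$ is bounded on $\M\times[0,\infty)$.

\begin{lemma}\label{L:G}
$\|G\|_p\le C\|Au\|_p$.
\end{lemma}

\begin{proof}
Let $S^2=\int_0^\infty\left((Lu_t)^2+t^2(L^2u_t)^2\right)dt$. Theorem \ref{T:stein}, with $f=Au$ and $\alpha=\frac12,\frac32$, gives $\|S\|_p\le C\|Au\|_p$. Integrating the derivative of $t(Lu_t)^2$ shows that $t(Lu_t)^2\le2S^2$. By \eqref{grad},
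\[
t^2|\nabla Lu_t|^2\le Kt\,P_{t/2}\left((Lu_{t/2})^2\right)\le4KP^*(S^2).
\]
The lemma follows from the maximal inequality in $L^{p/2}$.
\end{proof}

\begin{lemma}\label{L:max}
$\|N\|_p\le C(\|\nabla u\|_p+\|G\|_p)$.
\end{lemma}

\begin{proof}
Let $q=p/2$ and $b_s=u_s-u=\int_0^sLu_t\,dt$. Since $\Gamma(u_s)\le\Gamma(u)+2\Gamma(u_s,b_s)$, inequality \eqref{H} gives
\[
|\nabla u_t|^2\le KP^*\Gamma(u)+2KE_t,\qquad E_t=\frac1t\int_0^tP_{t-s}\Gamma(u_s,b_s)\,ds.
\]
For $t\le s\le2t$ we have $|\nabla u_t-\nabla u_s|\le G\log2$. Averaging over these $s$, we obtain
\begin{equation}\label{N}
N^2\le C\left(P^*\Gamma(u)+G^2+E\right),\qquad E=\left(\int_0^\infty|E_t|^q\frac{dt}t\right)^{1/q}.
\end{equation}

To estimate $E$, let $\varphi\in C_0^\infty(\M)$ and $\sigma>0$. By symmetry of $P_\sigma$ and \eqref{div},
\[
\int\varphi\,P_\sigma\Gamma(u_s,b_s)=-\int b_s\left(Lu_s\,P_\sigma\varphi+\langle\nabla u_s,\nabla P_\sigma\varphi\rangle\right).
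\]
Using \eqref{Gp} with the exponent $q'<2$, we deduce that
\[
\|P_\sigma\Gamma(u_s,b_s)\|_q\le C\left(1+\sqrt{s/\sigma}\right)\beta(s),\qquad\beta(s)=\|s^{-1/2}b_s\,(G+N)\|_q.
\]
Therefore $\|E_t\|_q\le C\int_0^1(1-\theta)^{-1/2}\beta(\theta t)\,d\theta$. Now $|s^{-1/2}b_s|\le G$, and Hardy's inequality gives $\int_0^\infty|s^{-1/2}b_s|^2\frac{ds}s\le4G^2$. Hence $\int_0^\infty|s^{-1/2}b_s|^q\frac{ds}s\le4G^q$, and Minkowski's inequality in $L^q(dt/t)$ yields
\[
\|E\|_q\le C\left(\int_0^\infty\beta(s)^q\frac{ds}s\right)^{1/q}\le C\|G(G+N)\|_q.
\]
Inserting this in \eqref{N}, we find
\[
\|N\|_p^2\le C\left(\|\nabla u\|_p^2+\|G\|_p^2+\|G\|_p\|N\|_p\right).
\]
Since $\|N\|_p<\infty$, the lemma follows.
\end{proof}

\subsubsection{Stopping the heat flow}

Write $V_t=\nabla u_t$. For a function $\tau\ge0$, we denote by $V_\tau$ the vector field $x\mapsto V_{\tau(x)}(x)$. Thus the gradient is taken before the time is substituted. The next lemma is the heart of the proof.

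\begin{lemma}\label{L:stop}
Let $r\ge0$ be a locally Lipschitz function on $\M$ such that $r$ and $|\nabla r|$ are bounded and $\mu(\{r>0\})<\infty$. Then
\[
\int|V_0-V_{r^2}|^2\le4\int_{\{r>0\}}G^2(1+|\nabla r|).
\]
\end{lemma}

\begin{proof}
Put $\tau=r^2$ and $\xi_s=V_s-V_{\max(s,\tau)}$. This horizontal field is locally Lipschitz and vanishes where $\tau\le s$. At each point,
\begin{equation}\label{ftc}
|V_0-V_\tau|^2=-\int_0^\tau\partial_s|\xi_s|^2ds=-2\int_0^\infty\langle\nabla Lu_s,\xi_s\rangle\,ds.
\end{equation}
By the chain rule, almost everywhere,
\[
\dv\xi_s=\mathbf 1_{\{\tau>s\}}\Big(Lu_s-\big(Lu_t+2r\langle\nabla Lu_t,\nabla r\rangle\big)\big|_{t=\tau}\Big).
\]
The definition of $G$ therefore gives
\[
|\dv\xi_s|\le\mathbf 1_{\{\tau>s\}}\left(|Lu_s|+\frac Gr(1+2|\nabla r|)\right).
\]
We integrate \eqref{ftc} over $\M$ and apply \eqref{div} to $(Lu_s)\xi_s$. This is allowed because all the integrands are bounded and vanish outside a set of finite measure in $\M\times(0,\infty)$. The result is
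\begin{align*}
\int|V_0-V_\tau|^2&=2\int_0^\infty\!\!\int Lu_s\dv\xi_s\,d\mu\,ds\\
&\le2\int_{\{r>0\}}\int_0^\tau\left((Lu_s)^2+|Lu_s|\frac Gr(1+2|\nabla r|)\right)ds\,d\mu.
\end{align*}
It remains to use $\int_0^\tau(Lu_s)^2ds\le G^2$ and $\int_0^\tau|Lu_s|\,ds\le rG$.
\end{proof}

\subsubsection{End of the proof of Theorems \ref{T:main} and \ref{T:RP}}

Let $F=(P^*(N^4))^{1/4}$. This function is bounded, and $\|F\|_p\le C\|N\|_p$ because $p>4$. From the integral formula in \eqref{H}, and from \eqref{grad} applied to $\Gamma(u_s)\le N^2$, we obtain
\begin{equation}\label{HF}
H_t\le KF^2,\qquad|\nabla H_t|\le\frac Ct\int_0^t\frac{F^2}{\sqrt{t-s}}\,ds\le\frac{CF^2}{\sqrt t}.
\end{equation}
For $\lambda>0$ define
\[
r(x)=\sup_{t>0}\ \sqrt t\left(\frac{H_t(x)}{\lambda^2}-1\right)_+.
\]
Since $H_t\le K\min(\|F\|_\infty^2,\|u\|_\infty^2/t)$, the function $r$ is bounded. We claim that
\begin{equation}\label{good}
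|V_{r^2}|^2\le2\lambda^2.
\end{equation}
If $r(x)>0$, taking $t=r(x)^2$ in the supremum gives $H_t(x)\le2\lambda^2$, and \eqref{H} applies. If $r(x)=0$, then $|V_t(x)|^2\le H_t(x)\le\lambda^2$ for all $t>0$, and we let $t\to0$. This proves the claim.

Enumerate the positive rationals, and let $r_n$ be defined as $r$, with $t$ restricted to the first $n$ of them. Since $H_t(x)$ is smooth for $t>0$, each $r_n$ is locally Lipschitz and $r_n\nearrow r$. By \eqref{HF}, $r_n$ vanishes outside the set $\Omega_\lambda=\{KF^2>\lambda^2\}$, which has finite measure, and $1+|\nabla r_n|\le C\lambda^{-2}F^2$ a.e.\ on $\Omega_\lambda$. We apply Lemma \ref{L:stop} to $r_n$ and use Fatou's lemma. Together with \eqref{good}, this gives
\[
\mu(\{|\nabla u|>3\lambda\})\le\frac1{\lambda^2}\int|V_0-V_{r^2}|^2\le\frac C{\lambda^4}\int_{\Omega_\lambda}G^2F^2.
\]
Multiply by $\lambda^{p-1}$ and integrate over $\lambda>0$. As $p>4$, H\"older's inequality and Lemma \ref{L:max} yield
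\[
\|\nabla u\|_p^p\le C\int G^2F^{p-2}\le C\|G\|_p^2\left(\|\nabla u\|_p+\|G\|_p\right)^{p-2}.
\]
The left-hand side is finite, since $N\in L^p$. By Lemma \ref{L:G} we conclude that
\[
\|\nabla u\|_p\le C\|G\|_p\le C\|Au\|_p.
\]

Given $f\in C_0^\infty(\M)$, take $u=(\ve+A)^{-1}f\in\cD$. Then $\|Au\|_p=\|f-\ve u\|_p\le2\|f\|_p$, and so $\|\cR_\ve f\|_p\le C\|f\|_p$. Letting $\ve\to0$ and using density, we obtain \eqref{riesz} for $p>4$. The range $2<p\le4$ follows by interpolation with $p=2$.

The upper bound in \eqref{equiv} follows from $\nabla f=\cR Af$. For the lower bound, let $g\in L^2\cap L^{p'}$. Then
\[
(Af,g)=\lim_{\ve\to0}\,(Af,A(\ve+A)^{-1}g)=\int\langle\nabla f,\cR g\rangle\le C_{p'}\|\nabla f\|_p\|g\|_{p'}.
\]
This proves Theorem \ref{T:RP}. With Proposition \ref{P:RP}, it also proves Theorem \ref{T:main}. \qed

\section{Square integrability of the gradients}

The maximum principle in Proposition \ref{P:RP} needs some a priori control of $\Gamma(P_tu)$ and $\Gamma^Z(P_tu)$. In the final version of \cite{BG1} such control is a separate assumption, Hypothesis 1.4, which is verified there in the geometric examples. It is not among (H.1)--(H.3), so we supply what is needed by an integral form of Bernstein's argument.

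\begin{lemma}\label{L:L2}
Assume \emph{(H.1)} and \emph{(H.3)}, and let $u\in C_0^\infty(\M)$. Then $\gamma=\Gamma(u_t)$ and $z=\Gamma^Z(u_t)$ belong to $L^2(\M\times(0,T))$ for every $T>0$.
\end{lemma}

\begin{proof}
Here $c,C>0$ depend only on $\rho_2$ and $\kappa$. Let $\chi=h_k$, with $k$ so large that $\delta=\|\nabla\chi\|_\infty\le1$. Taking $\nu=\chi^2$ in \eqref{box}, and also letting $\nu\to\infty$, we find
\begin{equation}\label{two}
\chi^2\Box\gamma+\chi^4\Box z+2\rho_2\chi^2z\le2\kappa\gamma,\qquad\chi^4\Box z\le0.
\end{equation}
Put
\[
a=\chi^2\gamma+\chi^4z,\qquad b=\chi^4z,\qquad Y=\chi\gamma+\chi^3z,\qquad D=|\nabla a|+|\nabla b|.
\]
Let $\psi\in\{a,b\}$, and let $(m,g)$ be $(2,\gamma)$ or $(4,z)$. The smooth functions $\psi/\chi$ and $\chi^{m-1}g$ lie between $0$ and $Y$. Therefore
\begin{align*}
-\int\psi\chi^mLg&=\int\left\langle\nabla\psi+m\frac\psi\chi\nabla\chi,\ \nabla(\chi^mg)-m\chi^{m-1}g\nabla\chi\right\rangle\\
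&\ge\int\langle\nabla\psi,\nabla(\chi^mg)\rangle-C\delta\int(D^2+Y^2).
\end{align*}
Multiply the two inequalities in \eqref{two} by $a$ and $b$ respectively, add, and integrate. This gives
\[
\frac12\frac d{dt}\int(a^2+b^2)+\frac12\int D^2+2\rho_2\int(\chi^3z)^2\le2\kappa\int\chi\gamma Y+C\delta\int(D^2+Y^2).
\]
Since $Y^2\le2\chi^2\gamma^2+2(\chi^3z)^2$, Young's inequality shows that, for all large $k$,
\begin{equation}\label{energy}
\frac d{dt}\int(a^2+b^2)+c\int(D^2+Y^2)\le C\int\chi^2\gamma^2.
\end{equation}
One more integration by parts bounds the right-hand side:
\begin{align*}
\int\chi^2\gamma^2&=-\int u_t\left(\chi^2\gamma\,Lu_t+\langle\nabla(\chi^2\gamma),\nabla u_t\rangle\right)\\
&\le\|u\|_\infty\|\nabla u\|_2\left(\|Lu\|_\infty\|\nabla u\|_2+\|D\|_2\right).
\end{align*}
We absorb the term containing $\|D\|_2$ in the left-hand side of \eqref{energy} and integrate over $(0,T)$. At $t=0$ we have $a^2+b^2\le2(\Gamma(u)+\Gamma^Z(u))^2\in L^1$. Thus $\int_0^T\!\int Y^2$ is bounded independently of $k$, and letting $k\to\infty$ completes the proof.
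\end{proof}

\end{document}
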